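\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\ab[1]{\lvert#1\rvert}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}

\title{Ramsey multiplicity and the Tur\'an coloring, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Wigderson proved that if $H$ arises from a connected $k$-critical graph, $k\geq 4$, by attaching sufficiently many pendant edges, then the Tur\'an coloring is the only two-coloring of a large complete graph with the fewest monochromatic copies of $H$. We give a short proof which needs no stability theorem: its only outside ingredients are the theorems of Ramsey and Tur\'an.

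The proof also works with fewer pendant edges. When the critical graph is $K_k$, polynomially many suffice, which answers a question of Fox and Wigderson.
\end{abstract}

\section{Introduction}
\subsection{Background}
For a graph $H$ with $t$ vertices, write $m(H,n)$ for the least number of monochromatic labeled copies of $H$ in a red/blue coloring of $E(K_n)$. The \emph{Ramsey multiplicity constant} of $H$ is $c(H)=\lim_{n\to\infty}m(H,n)/n^t$. Following work of Goodman \cite{Goodman} on triangles, Erd\H os \cite{Erdos62} conjectured for cliques, and Burr and Rosta \cite{BR} for all graphs, that $c(H)$ is attained by coloring at random. Counterexamples were found by Sidorenko \cite{Sidorenko} and Thomason \cite{Thomason}.

Fox \cite{Fox} showed that the random coloring can be beaten by a wide margin. In the \emph{Tur\'an coloring} with $r$ parts, the vertices are divided into $r$ red cliques whose sizes differ by at most one, and all other edges are blue. If $H$ is connected and has chromatic number $r+1$, then every monochromatic copy of $H$ lies inside one of these cliques, and so
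\begin{equation}\label{eq:turan}
m(H,n)\leq r\lceil n/r\rceil^t=(r^{1-t}+o(1))n^t.
\end{equation}
Fox and Wigderson \cite{FW} gave a name to the graphs for which no other coloring does as well.

\begin{Def}
A connected graph $H$ is a \emph{bonbon} if, for all large $n$, the only coloring of $E(K_n)$ with $m(H,n)$ monochromatic labeled copies of $H$ is the Tur\'an coloring with $\chi(H)-1$ parts, up to relabeling the vertices and exchanging the colors.
\end{Def}

Call a graph \emph{$k$-critical} if its chromatic number is $k$ and drops when some edge is deleted. To \emph{add pendant edges} to $H_0$ is to add new vertices of degree one, each joined to an arbitrary vertex of $H_0$. The main result of \cite{FW}, Theorem 1.2 there, states that if $k\geq4$ and $H_0$ is a connected\footnote{Connectivity is implicit in \cite{FW}, as bonbons are connected by definition. It is explicit in the restatement in \cite{HLN}.} $k$-critical graph with $h$ vertices, then adding $t-h$ pendant edges to $H_0$ produces a bonbon whenever $t\geq(1000kh)^{10}h^{10k}$.

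We know of two proofs, both by the stability method. The original one combines a quantitative Erd\H os--Stone theorem with a stability theorem of Fox, He, and Wigderson \cite{FHW} to obtain an approximate Tur\'an partition, and then removes its imperfections in several stages. Hyde, Lee, and Noel \cite{HLN} proved an off-diagonal generalization using the graph removal lemma and the Erd\H os--Simonovits stability theorem, at the price of a worse bound on $t$.

\subsection{Our results}
We give a short proof of the following strengthening.

\begin{thm}\label{thm:main}
Suppose that $H_0$ is a connected $k$-critical graph on $h$ vertices, where $k\geq4$, and that $t\geq h^{14}(h/k)^k$. Then every graph $H$ formed by adding $t-h$ pendant edges to $H_0$ is a bonbon, and hence $c(H)=(k-1)^{1-t}$.
\end{thm}

Since $h^{14}(h/k)^k\leq h^{10k+10}$, this contains the theorem of Fox and Wigderson. For $H_0=K_k$ the hypothesis reads $t\geq k^{14}$, so the answer to their question \cite[Section 5.3]{FW} of whether a polynomial bound suffices for cliques is yes.

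Two changes account for the brevity of the proof. The first is to consider the \emph{minority degree} of a vertex, the smaller of its red and blue degrees. A single estimate of its average shows both that one color, say blue, dominates, and that most vertices have red degree nearly $n/(k-1)$ or more. This replaces three steps of \cite{FW}.

The second and more important change is to test the optimality of individual edges \emph{before} looking for a partition. Once all red degrees are under control, recoloring one edge shows that the two ends of \emph{every} blue edge have nearly disjoint red neighborhoods. This condition has no exceptional vertices or edges, and it yields an exact partition into $k-1$ red cliques in a few lines. There is therefore no approximate structure to find or to repair.

Several ideas come from earlier work. From \cite{FW} we take the use of cloning and edge recoloring, and the counting arguments in Claims \ref{cl:heavy} and \ref{cl:degree}, which correspond to Lemma 3.2 and Claim 3.6 there. The greedy count in Claim \ref{cl:edge} and the intersection argument in Claim \ref{cl:partition} are in the spirit of the work of Bollob\'as and Nikiforov \cite[Lemma 6]{BN} on edges lying in many cliques. The rest of Claim \ref{cl:partition} is an easy case of the Andr\'asfai--Erd\H os--S\'os theorem \cite{AES}. We prove all of these steps directly.

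\subsection{Outline and notation}
Section \ref{sec:lemmas} contains three standard counting lemmas, Section \ref{sec:proof} the proof of Theorem \ref{thm:main}, and Section \ref{sec:remarks} some closing comments.

All copies of graphs are labeled, that is, they are injective homomorphisms. We write $V=V(K_n)$, and $N_R(v),N_B(v)$ for the red and blue neighborhoods of $v$. For $S\subseteq V$, let $e_R(S)$ and $e_B(S)$ count the \emph{ordered} pairs of vertices of $S$ joined by a red and a blue edge, respectively. A coloring is \emph{optimal} if it has exactly $m(H,n)$ monochromatic copies of $H$. Asymptotic notation refers to $n\to\infty$ with $H$ fixed.

\section{Three counting lemmas}\label{sec:lemmas}
We begin with an instance of Zykov symmetrization \cite{Zykov}, which is one half of \cite[Lemma 2.1]{FW}.

\begin{lem}\label{lem:clone}
In an optimal coloring, each vertex lies in at most $\frac tn m(H,n)+t^2n^{t-2}$ monochromatic copies of $H$.
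\end{lem}
\begin{proof}
Some vertex $u$ lies in at most $\frac tn m(H,n)$ monochromatic copies. Given $v\neq u$, recolor each edge $vw$ with $w\neq u$ by the color of $uw$. Now $v$ lies in at most $\frac tn m(H,n)$ monochromatic copies that avoid $u$, and in at most $t^2n^{t-2}$ that contain $u$. The copies avoiding $v$ are unaffected, so by optimality $v$ lay in no more copies before the change.
\end{proof}

We use Ramsey's theorem in the form that every two-coloring of $E(K_{4^k})$ has a monochromatic $K_k$ \cite{ESz}, and Tur\'an's theorem in the form that a $K_k$-free graph on $y$ vertices has at most $(1-\frac1{k-1})\frac{y^2}2$ edges \cite{Turan}. The next lemma applies both to a random sample, an idea going back to \cite{Erdos62,ES}.

\begin{lem}\label{lem:sample}
Let $k\geq3$, $M\geq1$, and $n\geq M^3$ be integers, and two-color $E(K_n)$. Call $S\subseteq V$ \emph{red-rich} if it contains at least $M^{-k-1}n^k$ red copies of $K_k$, and define \emph{blue-rich} likewise.
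\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S$ is neither red-rich nor blue-rich, then $\ab S\leq(4^k+3)n/M$.
\item If $S$ is not blue-rich, then $e_R(S)\geq\ab S^2/(k-1)-3n^2/M$.
\end{enumerate}
\end{lem}
\begin{proof}
Sample $x_1,\dots,x_M\in V$ uniformly and independently, and let $Y$ count the indices $i$ with $x_i\in S$, so that $\E Y=M\ab S/n$. A vertex is repeated with probability at most $M^2/n\leq1/M$. If $S$ is not rich in some color, the sample contains a $K_k$ of that color inside $S$ with probability at most $M^k\cdot M^{-k-1}=1/M$.

In (a), Ramsey's theorem gives $Y<4^k$ outside an event of probability at most $3/M$. As $Y\leq M$ always, $\E Y\leq4^k+3$.

In (b), let $Z$ count the ordered pairs $(i,j)$ such that $x_ix_j$ is a red edge inside $S$. Outside an event of probability at most $2/M$, Tur\'an's theorem gives $Z\geq Y^2/(k-1)-Y$. As $Z\geq0$ and $Y\leq M$ always,
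\[
\frac{M^2e_R(S)}{n^2}\geq\E Z\geq\frac{\E[Y^2]}{k-1}-3M\geq\frac{M^2\ab S^2}{(k-1)n^2}-3M.\qedhere
\]
\end{proof}

Our last lemma, a convexity argument of Erd\H os \cite{Erdos64}, converts cliques into other graphs.

\begin{lem}\label{lem:blowup}
Let $U_1,\dots,U_j$ be vertex sets, not necessarily disjoint, in an $n$-vertex graph $G$. Suppose that the set $T$ of copies of $K_j$ in $U_1\times\dots\times U_j$ has size at least $\gamma n^j$. Let $a_1,\dots,a_j$ be positive integers, and let $J$ be an $f$-vertex graph partitioned into independent sets $C_1,\dots,C_j$ with $0\leq\ab{C_i}\leq a_i$. Then $G$ has at least $(\gamma^{a_1\cdots a_j}-f^2/n)n^f$ copies of $J$ that map each $C_i$ into $U_i$.
\end{lem}
\begin{proof}
Choose vertices $z_{i,b}$, for $1\leq i\leq j$ and $1\leq b\leq a_i$, uniformly and independently. Let $\mathcal E_i$ be the event that
\[
(z_{1,b_1},\dots,z_{i,b_i},z_{i+1,1},\dots,z_{j,1})\in T\quad\text{for all }b_1,\dots,b_i,
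\]
so that $\Pr(\mathcal E_0)\geq\gamma$. Condition on all $z_{i',b}$ with $i'\neq i$. If $\mathcal E_{i-1}$ has conditional probability $X$, then $\mathcal E_i$ has conditional probability $X^{a_i}$. Jensen's inequality gives $\Pr(\mathcal E_i)\geq\Pr(\mathcal E_{i-1})^{a_i}$, and so $\Pr(\mathcal E_j)\geq\gamma^{a_1\cdots a_j}$. Sending the vertices of each $C_i$ to $z_{i,1},\dots,z_{i,\ab{C_i}}$ defines a uniformly random map $V(J)\to V(G)$. It is a homomorphism of the required kind when $\mathcal E_j$ holds, and it fails to be injective with probability at most $f^2/n$.
\end{proof}

\section{Bonbons without stability}\label{sec:proof}
Throughout this section $H_0$ and $H$ are as in Theorem \ref{thm:main}. Put $r=k-1$, $p=1/r$, and $s=t-h$. Note that $h\geq k\geq4$ and $p\leq\frac13$.

\subsection{Choices of parameters}
Let $ww'$ be an edge of $H_0$ whose deletion leaves an $r$-colorable graph. In a proper $r$-coloring of that graph, $w$ and $w'$ share a class, say the $r$th. Moving $w'$ to a class of its own gives a proper $k$-coloring $C_1,\dots,C_k$ of $H_0$ in which
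\begin{equation}\label{eq:classes}
w\in C_r,\qquad C_k=\{w'\},\qquad\text{and $w$ is the only neighbor of $w'$ in $C_r$}.
\end{equation}
No class is empty, as $\chi(H_0)=k$. We always apply Lemma \ref{lem:blowup} with $a_i=\ab{C_i}$, and we set $q=a_1\cdots a_k$. By the AM--GM inequality $q\leq(h/k)^k$, so $t\geq h^{14}q$. Define
\[
\delta=h^{-4},\qquad\lambda=h^{-6},\qquad\eps=h^{-9},\qquad M=h^{k+10},\qquad\tau=M^{-k-1}.
\]
The word ``rich'' refers to this $M$, and both error terms $(4^k+3)/M$ and $3/M$ in Lemma \ref{lem:sample} are at most $\eps$. The lower bound on $t$ enters through the inequality
\begin{equation}\label{eq:key}
\tau^q(1+\eps)^s>t^2.
\end{equation}
To verify it, note that $\log_2(1/\tau)=(k+1)(k+10)\log_2h\leq h^4$, whence $q\log_2(1/\tau)\leq t/(4h^9)$. Also $2\log_2t<t^{5/14}/4\leq t/(4h^9)$, because $t\geq h^{14}\geq2^{28}$. On the other hand, $s\log_2(1+\eps)\geq s\eps\geq t/(2h^9)$.

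\subsection{Proof of Theorem \ref{thm:main}}
Let $n$ be large and fix an optimal coloring of $E(K_n)$. Since $p^{t-1}<p^s$, the bound \eqref{eq:turan} and Lemma \ref{lem:clone} show that
\begin{equation}\label{eq:budget}
\begin{gathered}
\text{there are at most $p^sn^t$ monochromatic copies of $H$,}\\
\text{and each vertex lies in at most $tp^sn^{t-1}$ of them.}
\end{gathered}
\end{equation}
The first three claims bound the red degrees, and the last two determine the structure. We start by observing that cliques on vertices of large degree are expensive.

\begin{claim}\label{cl:heavy}
If every vertex of $S\subseteq V$ has red degree at least $(p+\eps)n$, then $S$ is not red-rich. The same holds for blue.
\end{claim}
\begin{proof}
Otherwise, Lemma \ref{lem:blowup} gives $(\tau^q-o(1))n^h$ red copies of $H_0$ in $S$. Each extends to a red copy of $H$ in at least $((p+\eps)n-t)^s$ ways. By \eqref{eq:key} we have $\tau^q(p+\eps)^s>p^s$, so this contradicts \eqref{eq:budget}.
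\end{proof}

Next comes the estimate of the average minority degree.

\begin{claim}\label{cl:typical}
After possibly exchanging the colors, there is a set $W$ of at least $(1-p/2)n$ vertices which is not blue-rich, and in which every vertex has red degree at least $(p-\lambda)n$.
\end{claim}
\begin{proof}
Let $\mu(v)=\min\{\ab{N_R(v)},\ab{N_B(v)}\}/n$, and let $\bar\mu$ be the average of $\mu$ over $V$. Partition $V$ into sets $A$ and $B$ such that the minimum is attained by red on $A$ and by blue on $B$. Write $\ab A=an$ and $\ab B=bn$. By symmetry we may assume that $a\geq\frac12$.

Vertices of $A$ have blue degree at least $(n-1)/2\geq(p+\eps)n$, so $A$ is not blue-rich by Claim \ref{cl:heavy}. Similarly, $B$ is not red-rich. Each edge between $A$ and $B$ counts towards the minority degree of exactly one of its ends. Hence, by Lemma \ref{lem:sample}(b) in both colors,
\[
\bar\mu=\frac{e_R(A)+e_B(B)}{n^2}+ab\geq p(a^2+b^2)+ab-2\eps=p+(1-2p)ab-2\eps\geq p+\frac b6-2\eps.
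\]
In the other direction, the set of vertices with $\mu(v)\geq p+\eps$ is rich in neither color, so it has size at most $\eps n$ by Lemma \ref{lem:sample}(a). Thus, if $L=\{v:\mu(v)<p-\lambda\}$ has size $\ell n$, then
\[
\bar\mu\leq p+2\eps-\lambda\ell.
\]
Together these give $\lambda(b+\ell)\leq b/6+\lambda\ell\leq4\eps$, so $b+\ell\leq4h^{-3}\leq p/2$. Take $W=A\setminus L$.
\end{proof}

From now on it is convenient to work with the closed red neighborhood $R(v)=N_R(v)\cup\{v\}$, which is the complement of $N_B(v)$.

\begin{claim}\label{cl:degree}
$\ab{R(v)}\leq(p+\delta)n$ for every $v\in V$.
\end{claim}
\begin{proof}
Suppose that this fails for $v$. The set $S=W\cap N_R(v)$ has more than $\eps n$ vertices and is not blue-rich, so it is red-rich by Lemma \ref{lem:sample}(a). Pick a vertex $u$ of $H_0$ to which $s_u\geq s/h$ pendant edges were added. Lemma \ref{lem:blowup} gives $(\tau^q-o(1))n^{h-1}$ red copies of $H_0-u$ in $S$. Mapping $u$ to $v$ and then choosing the leaves, we find that $v$ lies in at least
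\[
\left(\tau^q(p+\delta)^{s_u}(p-\lambda)^{s-s_u}-o(1)\right)n^{t-1}
\]
red copies of $H$. Since $h\lambda\leq\delta/4$ and $2h\eps\leq\delta$,
\[
(p+\delta)(p-\lambda)^{h-1}\geq p^h(1+r\delta)(1-r\delta/4)\geq p^h(1+\delta)\geq p^h(1+\eps)^h.
\]
As $s_u\geq s/h$, it follows that $(p+\delta)^{s_u}(p-\lambda)^{s-s_u}\geq p^s(1+\eps)^s$. By \eqref{eq:key}, the vertex $v$ lies in more than $tp^sn^{t-1}$ red copies of $H$, contrary to \eqref{eq:budget}.
\end{proof}

In particular, $\ab{R(v)}\leq0.4n$ and $\ab{N_B(v)}\geq0.6n$ for all $v$, so a blue copy of $H_0$ costs far more than a red one. The following claim exploits this, and is the one place where the critical edge is needed.

\begin{claim}\label{cl:edge}
$\ab{R(x)\cup R(y)}\geq(2p-r\delta)n$ for every blue edge $xy$.
\end{claim}
\begin{proof}
Suppose not, so that $U=N_B(x)\cap N_B(y)$ has size greater than $(1-2p+r\delta)n$. Build a blue clique $z_1,\dots,z_r$ one vertex at a time, with $z_1,\dots,z_{r-1}\in U$ and $z_r\in V$. By Claim \ref{cl:degree}, each of the first $r-1$ vertices has at least
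\[
\ab U-(r-2)(p+\delta)n\geq2\delta n
\]
choices, and the last has at least $n-(r-1)(p+\delta)n\geq\delta n$. This gives at least $\delta^rn^r\geq\tau n^r$ cliques. Apply Lemma \ref{lem:blowup} with $U_1=\dots=U_{r-1}=U$ and $U_r=V$, and discard the $O(n^{h-3})$ copies that meet $x$ or $y$. We obtain $(\tau^q-o(1))n^{h-2}$ blue copies of $H_0-w-w'$ that avoid $x,y$ and map $C_1,\dots,C_{r-1}$ into $U$. By \eqref{eq:classes}, each becomes a blue copy of $H_0$ when $w,w'$ are mapped to $x,y$. Adding the leaves, we see that the edge $xy$ lies in at least
\[
\left(\tau^q\,0.6^s-o(1)\right)n^{t-2}
\]
blue copies of $H$.

Now recolor $xy$ red, which destroys all of these copies and leaves all red degrees at most $0.4n$. To specify a new red copy of $H$, choose the ordered pair of vertices mapped to $(x,y)$, and then embed the other vertices so that each is adjacent to an earlier one, as is possible because $H$ is connected. There are thus at most $t^2(0.4n)^{t-2}\leq t^2\,0.4^sn^{t-2}$ new red copies. But $\tau^q\,1.5^s>t^2$ by \eqref{eq:key}, so the recoloring contradicts optimality.
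\end{proof}

The last two claims already force an exact partition.

\begin{claim}\label{cl:partition}
$V$ can be partitioned into $r$ red cliques.
\end{claim}
\begin{proof}
Put $\eta=(k+1)\delta$, and note that $\binom{k+1}2\eta<p$. Every vertex is on a blue edge, so Claims \ref{cl:degree} and \ref{cl:edge} give
\begin{equation}\label{eq:disjoint}
\ab{R(x)}\geq(p-\eta)n\ \text{ for all }x,\qquad\ab{R(x)\cap R(y)}\leq\eta n\ \text{ for all blue }xy.
\end{equation}
We observe that
\begin{itemize}
\item[$(*)$] $V$ has no $k$ subsets of size at least $(p-\eta)n$ whose pairwise intersections have size at most $\eta n$.
\end{itemize}
Indeed, their union would have size at least $k(p-\eta)n-\binom k2\eta n=\big(1+p-\binom{k+1}2\eta\big)n>n$. By \eqref{eq:disjoint} and $(*)$, there is no blue $K_k$.

Use Claim \ref{cl:degree} to pick a blue clique $x_1,\dots,x_r$ greedily, and let $V_i=\bigcap_{j\neq i}N_B(x_j)$. Then
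\[
\ab{V_i}\geq n-(r-1)(p+\delta)n\geq(p-\eta)n>\eta n.
\]
As there is no blue $K_k$, the sets $V_1,\dots,V_r$ are pairwise disjoint red cliques.

Consider any vertex $y$. If $y$ has a blue neighbor $z\in V_i$, then $V_i\subseteq R(z)$, and so $\ab{R(y)\cap V_i}\leq\eta n$ by \eqref{eq:disjoint}. This cannot happen for every $i$, or else $R(y),V_1,\dots,V_r$ would violate $(*)$. Hence $V_i\subseteq R(y)$ for some $i$, and we assign $y$ to one such index. If $y$ and $y'$ are assigned to the same index $i$, then $\ab{R(y)\cap R(y')}\geq\ab{V_i}>\eta n$, so $yy'$ is red by \eqref{eq:disjoint}.
\end{proof}

Let $n_1,\dots,n_r$ be the sizes of these cliques. Each is at most $(p+\delta)n$ by Claim \ref{cl:degree}, so each is at least $n-(r-1)(p+\delta)n\geq t$. Write $(x)_t=x(x-1)\cdots(x-t+1)$. The cliques contain $\sum_i(n_i)_t$ red copies of $H$, and any red edge between two cliques would serve as a pendant edge of a further copy. Moreover, $(x+1)_t-(x)_t=t(x)_{t-1}$ is strictly increasing for $x\geq t$. So the sum $\sum_i(n_i)_t$ exceeds the number of monochromatic copies in the Tur\'an coloring unless the $n_i$ differ by at most one. By optimality, the cliques are balanced and all edges between them are blue. Thus our coloring is the Tur\'an coloring, and $c(H)=r^{1-t}$. \qed

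\section{Concluding remarks}\label{sec:remarks}
\subsection{The number of pendant edges}
The exponent $14$ has not been optimized. For $H_0=K_k$, a comparison with the random coloring shows that $\Omega(k^2/\log k)$ pendant edges are necessary \cite{FW}. The threshold is therefore polynomial in $k$, and it would be interesting to find its order. For general $H_0$, the factor $(h/k)^k$ comes only from the exponent in Lemma \ref{lem:blowup}. Sharper forms of the Erd\H os--Stone theorem, such as that of Chv\'atal and Szemer\'edi \cite{CS}, might remove it, but we have preferred to keep the argument elementary.

\subsection{More colors}
Fox and Wigderson also prove a separate three-color theorem for cliques with pendant edges, conditional on a conjecture about the growth of Ramsey numbers. We have not treated that result. The estimate in Claim \ref{cl:typical} relies on each edge between $A$ and $B$ having one of only two colors, and we do not know whether it has a useful three-color analogue.

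\end{document}
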